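\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\def\co{\colon\thinspace}
\def\ep{\epsilon}

\begin{document}

\begin{abstract}
We give a short proof of Usher's inequality $c_{HZ}^{\circ}\leq e$ between the $\pi_1$-sensitive Hofer--Zehnder capacity and the displacement energy, on every closed symplectic manifold. The proof consists in subtracting from an admissible Hamiltonian a displaced copy of itself, so that its flow becomes a commutator. No spectral invariants appear. The one analytic input is the length-minimization theorem of McDuff--Slimowitz and Oh for Morse functions, a weaker form of a result that the original proof also quotes.
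\end{abstract}

\title{A commutator proof of the sharp energy-capacity inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $(M,\omega)$ be a closed symplectic manifold. A smooth function $H\co[0,1]\times M\to\mathbb{R}$ determines vector fields $X_{H_t}$ by $\iota_{X_{H_t}}\omega=dH_t$. These integrate to a path $\phi_H^t$, starting at the identity, in the group $Ham(M,\omega)$ of Hamiltonian diffeomorphisms. Writing $\osc=\max-\min$, the \emph{Hofer length} of this path is
\[ \mathcal{L}(H)=\int_0^1\osc H_t\,dt. \]

An autonomous Hamiltonian $H\co M\to\mathbb{R}$ is \emph{slow} if, for $0<T\leq 1$, every contractible solution $x\co\mathbb{R}/T\mathbb{Z}\to M$ of $\dot x=X_H(x)$ is constant. For $A\subset M$, let $\mathcal{H}(A)$ consist of the smooth functions $H\co M\to[0,\infty)$ with $\supp H\subset A$ for which $H^{-1}(0)$ and $H^{-1}(\max H)$ have nonempty interior. The \emph{$\pi_1$-sensitive Hofer--Zehnder capacity} of $A$ is
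\[ c_{HZ}^{\circ}(A,M)=\sup\{\max H \mid H\in\mathcal{H}(A)\text{ is slow}\}. \]

The \emph{displacement energy} of a compact set $S\subset M$ is
\[ e(S,M)=\inf\{\mathcal{L}(K)\mid \phi_K^1(S)\cap S=\varnothing\}, \]
with $\inf\varnothing=\infty$. (Requiring $K$ to be periodic in time gives the same number, by reparametrization.) For arbitrary $A$, one defines $e(A,M)$ as the supremum of $e(S,M)$ over compact $S\subset A$.

Our purpose is to give a simpler proof of the following theorem of Usher \cite[Theorem 1.1]{U}.

\begin{theorem}\label{main}
Every subset $A$ of a closed symplectic manifold $(M,\omega)$ satisfies
\[ c_{HZ}^{\circ}(A,M)\leq e(A,M). \]
\end{theorem}

Equality holds for small Darboux balls. In $\mathbb{R}^{2n}$ the inequality is due to Hofer \cite{H}; see also \cite[Chapter 5]{HZ}. Lalonde and McDuff \cite{LM} bounded the Gromov width by $2e$ on all symplectic manifolds, and Schlenk \cite{Sch} obtained $c_{HZ}^{\circ}\leq 4e$ on tame manifolds subject to a semi-positivity condition. Frauenfelder, Ginzburg, and Schlenk \cite{FGS} derived the sharp inequality from the existence of an action selector. Usher carried out their argument on all closed manifolds by means of the Oh--Schwarz spectral invariant $\rho(\cdot\,;1)$, and Sugimoto \cite{Su} later treated convex manifolds.

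\subsection{Summary of the proof of Theorem \ref{main}}

Suppose that $H\geq0$ is slow and that $\psi=\phi_K^1$ displaces its support. The function
\[ F=H-H\circ\psi^{-1} \]
is again slow, and its oscillation is $2\max H$. Its time-one map is the commutator of $\phi_H^1$ and $\psi$, and its flow is homotopic to a path of length at most $2\mathcal{L}(K)$. But the flow of a slow function minimizes length in its homotopy class. Hence $2\max H\leq2\mathcal{L}(K)$.

We quote the length-minimizing property only for Morse functions whose linearized flows are also slow (Theorem \ref{quoted}), and we prove everything else. The quoted theorem, due to McDuff--Slimowitz \cite{MS} and Oh \cite{Oh}, rests on pseudoholomorphic curves and virtual techniques, and we do not reprove it. It is not an additional assumption relative to \cite{U}. The proof there quotes Oh's stronger formula $\rho(F;1)=-\min F$ for exactly the same class of functions (see Remark \ref{compare}).

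What is simplified is the whole passage from this input to Theorem \ref{main}, which is the subject of \cite{U}. That passage has two parts. The first bounds $\rho(H;1)$ by the displacement energy. It uses filtered Floer homology, the triangle inequality and homotopy invariance of $\rho$, the spectrality theorem of \cite{U2}, and a deformation argument for action spectra. We replace all of this by the commutator identity of Section \ref{lower}. The second part approximates slow functions by slow Morse functions, using derivative estimates and a compactness argument for periodic orbits. We replace this by the explicit formula \eqref{Fdelta}, whose orbits can be read off directly.

\subsection{Relation to earlier work}

The closest earlier argument is Schlenk's \cite{Sch}. Following an approach of Polterovich \cite{P}, it combines the theorem of \cite{MS} with a curve-shortening procedure, and it arrives at the constant $4$. The use of commutators to estimate displacement energy goes back to Eliashberg and Polterovich \cite{EP}. Moreover, the difference of a function and a displaced copy of it already appears in a footnote to Section 1.1 of \cite{MS} (added in December 2001), together with the commutator formula and the bound by twice the Hofer norm of $\psi$. There it serves as an example of a one-parameter subgroup that is bounded in Hofer's metric.

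Our observation is that this difference keeps slowness while doubling the oscillation, and that the commutator bound holds in the homotopy class of its flow. The two factors of $2$ therefore cancel. We have not found this deduction in the literature. Lemma \ref{approx} is essentially the statement of \cite[Theorem 4.5]{U}, with a different proof. Both proofs start from a reparametrization trick of \cite{Sch}.

Section \ref{length} lists the formal properties of Hofer length that we need. Section \ref{lower} treats the commutator, and Section \ref{upper} completes the proof.

\section{Hofer length}\label{length}

Let $F$ and $G$ be Hamiltonians, possibly time-dependent, and let $\theta$ be a symplectomorphism. By the chain rule, the paths
\[ \phi_F^t\,\phi_G^t,\qquad (\phi_F^t)^{-1},\qquad \theta\,\phi_F^t\,\theta^{-1} \]
are generated, respectively, by
\[ F_t+G_t\circ(\phi_F^t)^{-1},\qquad -F_t\circ\phi_F^t,\qquad F_t\circ\theta^{-1}. \]
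Thus length is subadditive under pointwise products of paths, and is unchanged by inversion and by conjugation. Also, $(\phi_F^t)^{-1}\phi_G^t$ is generated by $(G_t-F_t)\circ\phi_F^t$, so its length is $\mathcal{L}(G-F)$.

Write $E\sim F$ if the paths $\phi_E^t$ and $\phi_F^t$, $0\leq t\leq1$, are homotopic in $Ham(M,\omega)$ with fixed endpoints, and set
\[ \nu(F)=\inf\{\mathcal{L}(E)\mid E\sim F\}. \]
If $E\sim F$, then the path $\phi_E^t(\phi_F^t)^{-1}\phi_G^t$ is homotopic to $\phi_G^t$ with fixed endpoints and has length at most $\mathcal{L}(E)+\mathcal{L}(G-F)$. Therefore
\begin{equation}\label{lip}
\nu(G)\leq\nu(F)+\mathcal{L}(G-F).
\end{equation}

\section{Bounding $e$ from below by a commutator}\label{lower}

\begin{prop}\label{comm}
Let $H\co M\to[0,\infty)$ be smooth, with support $S$. Suppose that $\psi=\phi_K^1$ satisfies $\psi(S)\cap S=\varnothing$, and put $F=H-H\circ\psi^{-1}$. Then:
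\begin{itemize}
\item[(i)] $\osc F=2\max H$;
\item[(ii)] if $H$ is slow, then so is $F$;
\item[(iii)] $\nu(F)\leq2\mathcal{L}(K)$.
\end{itemize}
\end{prop}

\begin{proof}
The nonnegative functions $H$ and $H\circ\psi^{-1}$ have the disjoint supports $S$ and $\psi(S)$. So $\max F=\max H$ and $\min F=-\max H$, which gives (i).

Write $h_s=\phi_H^s$ and $\psi_t=\phi_K^t$. The flows $h_s$ of $H$ and $\psi h_s^{-1}\psi^{-1}$ of $-H\circ\psi^{-1}$ are supported in $S$ and $\psi(S)$ respectively, so
\begin{equation}\label{flow}
\phi_F^s=h_s\,\psi\,h_s^{-1}\,\psi^{-1}.
\end{equation}
In particular, a nonconstant orbit of $F$ is either an orbit of $H$, or the image under $\psi$ of an orbit of $H$ run backwards. Neither $\psi$ nor time reversal affects periods or contractibility, and (ii) follows.

For (iii), consider the square
\[ \Gamma\co[0,1]^2\to Ham(M,\omega),\qquad \Gamma(s,t)=h_s\,\psi_t\,h_s^{-1}\,\psi_t^{-1}. \]
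It equals the identity along the two sides $s=0$ and $t=0$. The other two sides, $s\mapsto\Gamma(s,1)$ and $t\mapsto\Gamma(1,t)$, are therefore homotopic with fixed endpoints. By \eqref{flow}, the first is the flow of $F$. The second is the product of the paths $h_1\psi_th_1^{-1}$ and $\psi_t^{-1}$. Each of these has length $\mathcal{L}(K)$, so their product has length at most $2\mathcal{L}(K)$.
\end{proof}

\section{Bounding $c_{HZ}^{\circ}$ from above by Hofer length}\label{upper}

\begin{prop}\label{slow}
If $M$ is connected and $F\co M\to\mathbb{R}$ is slow, then $\nu(F)=\osc F$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main} from Proposition \ref{slow}]
Let $H\in\mathcal{H}(A)$ be slow, with support $S$, and let $K$ be any Hamiltonian with $\phi_K^1(S)\cap S=\varnothing$. We claim that $\max H\leq\mathcal{L}(K)$. Restricting $H$ and $K$ to a component on which $H$ attains its maximum does not increase $\mathcal{L}(K)$, so for this claim we may assume that $M$ is connected. With $F$ as in Proposition \ref{comm}, the two propositions give
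\[ 2\max H=\osc F=\nu(F)\leq2\mathcal{L}(K), \]
as claimed. Taking the infimum over $K$ yields $\max H\leq e(S,M)\leq e(A,M)$. Now take the supremum over $H$.
\end{proof}

It remains to prove Proposition \ref{slow}. The statement is known (see \cite{Sch} and \cite[Remark 4.2]{U}), but we derive it here from the Morse case, so as to use nothing from those papers. The terms ``slow'' and ``flat'' are theirs.

\begin{definition}
A function $G\co M\to\mathbb{R}$ is \emph{flat} if, for each critical point $p$ of $G$, all nonconstant periodic orbits of the linear flow $d\phi_G^t(p)$ on $T_pM$ have period greater than $1$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.4]{MS}, \cite[Theorem II]{Oh}}]\label{quoted}
Let $G$ be a slow, flat Morse function on a closed connected symplectic manifold. Then the path $\phi_G^t$, $0\leq t\leq1$, minimizes Hofer length among the paths homotopic to it with fixed endpoints. That is, $\nu(G)=\osc G$.
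\end{theorem}

\begin{remark}\label{compare}
Either reference suffices, and each proves more than we have stated. McDuff and Slimowitz do not require $G$ to be Morse, and their proof makes no use of spectral invariants. (Their word ``slow'' includes the condition on the linearized flows.) Oh deduces his Theorem II from his Theorem IV, which is the result quoted as Theorem 4.4 in \cite{U}.
\end{remark}

\begin{lemma}\label{approx}
If $F$ is slow and $\ep>0$, there is a slow, flat Morse function $G$ with $\osc(G-F)<\ep$.
\end{lemma}

\begin{proof}
The set of critical values of $F$ is compact and, by Sard's theorem, has measure zero. So there is a smooth function $b\co\mathbb{R}\to[0,1]$ with $\int_{\mathbb{R}}b<\ep$ that equals $1$ on an open neighborhood $V$ of this set. Put
\[ f(s)=\int_0^s(1-b(r))\,dr,\qquad U=F^{-1}(V). \]
Then $\osc(f\circ F-F)<\ep$, and $f\circ F$ is locally constant on $U$.

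Since $U$ contains all critical points of $F$, there is a Morse function $g$ that agrees with $F$ outside a compact subset of $U$. Indeed, let $\chi$ be a cutoff function supported in $U$ and equal to $1$ on an open neighborhood $W$ of the critical set, and take $g=F+\chi\cdot(F_1-F)$ with $F_1$ Morse. If $F_1$ is sufficiently $C^1$-close to $F$, then $g$ has no critical points in the compact set $M\setminus W$, while $g=F_1$ on $W$.

For $0<\delta<1$ define
\begin{equation}\label{Fdelta}
G=(1-\delta)\,f\circ F+\delta g.
\end{equation}
For small $\delta$ we have $\osc(G-F)<\ep$. Setting $\lambda=(1-\delta)f'+\delta$, which takes values in $(0,1]$, we find
\[ X_G=\begin{cases}(\lambda\circ F)\,X_F&\text{on }M\setminus U,\\ \delta X_g&\text{on }U.\end{cases} \]

The set $M\setminus U$ is a union of regular levels of $F$. So it contains no critical point of $G$, and the orbit of $G$ through a point $x\in M\setminus U$ is $t\mapsto\phi_F^{\lambda(F(x))t}(x)$, which stays in $M\setminus U$. If this orbit were contractible of period $T\leq1$, then $F$ would have a nonconstant contractible orbit of period $\lambda(F(x))T\leq1$. This is impossible because $F$ is slow.

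All other orbits of $G$ stay in $U$, where $G-\delta g$ is locally constant. In particular, $G$ is Morse. There is a positive lower bound $T_0$ for the periods of the nonconstant periodic orbits of $X_g$ and of its linearizations at its finitely many zeros.\footnote{This is a crude form of Yorke's estimate \cite{Y}. After embedding $M$ in a Euclidean space, all of these vector fields are $L$-Lipschitz for some $L>0$. Let $x$ be a $T$-periodic orbit of diameter $D>0$. Since $\dot x$ has mean zero, $|\dot x(t)|\leq\max_s|\dot x(t)-\dot x(s)|\leq LD$. Hence $D\leq TLD$, and so $T\geq1/L$.} The corresponding periods for $\delta X_g$ are at least $T_0/\delta$. Since $g$ does not depend on $\delta$, we may take $\delta<T_0$, and then $G$ is slow and flat.
\end{proof}

\begin{proof}[Proof of Proposition \ref{slow}]
By definition $\nu(F)\leq\osc F$. Given $\ep>0$, choose $G$ as in Lemma \ref{approx}. Theorem \ref{quoted} and \eqref{lip} give
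\[ \osc F\leq\osc G+\ep=\nu(G)+\ep\leq\nu(F)+2\ep. \]
Letting $\ep\to0$ proves the proposition, and with it Theorem \ref{main}.
\end{proof}

\begin{remark}
Sections \ref{length} and \ref{lower} apply without change to compactly supported Hamiltonians on any symplectic manifold. Consequently $c_{HZ}^{\circ}\leq e$ holds on every symplectic manifold, closed or not, on which the flows of compactly supported slow functions minimize Hofer length in their homotopy classes. No action selector is needed.
\end{remark}

\begin{thebibliography}{99}

\bibitem{EP} Y. Eliashberg and L. Polterovich, \emph{Bi-invariant metrics on the group of Hamiltonian diffeomorphisms}, Internat. J. Math. \textbf{4} (1993), 727--738.

\bibitem{FGS} U. Frauenfelder, V. Ginzburg, and F. Schlenk, \emph{Energy capacity inequalities via an action selector}, Geometry, spectral theory, groups, and dynamics, Contemp. Math. \textbf{387}, Amer. Math. Soc., 2005, 129--152.

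\bibitem{H} H. Hofer, \emph{Estimates for the energy of a symplectic map}, Comment. Math. Helv. \textbf{68} (1993), 48--72.

\bibitem{HZ} H. Hofer and E. Zehnder, \emph{Symplectic invariants and Hamiltonian dynamics}, Birkh\"auser, 1994.

\bibitem{LM} F. Lalonde and D. McDuff, \emph{The geometry of symplectic energy}, Ann. of Math. (2) \textbf{141} (1995), 349--371.

\bibitem{MS} D. McDuff and J. Slimowitz, \emph{Hofer--Zehnder capacity and length minimizing Hamiltonian paths}, Geom. Topol. \textbf{5} (2001), 799--830; arXiv:math/0101085.

\bibitem{Oh} Y.-G. Oh, \emph{Spectral invariants and the length minimizing property of Hamiltonian paths}, Asian J. Math. \textbf{9} (2005), 1--18; arXiv:math/0212337.

\bibitem{P} L. Polterovich, \emph{Geometry on the group of Hamiltonian diffeomorphisms}, Proceedings of the International Congress of Mathematicians (Berlin, 1998), Doc. Math., Extra Vol. II, 401--410.

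\bibitem{Sch} F. Schlenk, \emph{Applications of Hofer's geometry to Hamiltonian dynamics}, Comment. Math. Helv. \textbf{81} (2006), 105--121.

\bibitem{Su} Y. Sugimoto, \emph{The sharp energy-capacity inequality on convex symplectic manifolds}, arXiv:1903.07051.

\bibitem{U2} M. Usher, \emph{Spectral numbers in Floer theories}, Compos. Math. \textbf{144} (2008), 1581--1592.

\bibitem{U} M. Usher, \emph{The sharp energy-capacity inequality}, Commun. Contemp. Math. \textbf{12} (2010), 457--473; arXiv:0808.1592.

\bibitem{Y} J. A. Yorke, \emph{Periods of periodic solutions and the Lipschitz constant}, Proc. Amer. Math. Soc. \textbf{22} (1969), 509--512.

\end{thebibliography}

\end{document}
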